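\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{{\Large \bf Exact soft supersymmetry breaking terms\\
in the duality cascade}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the renormalization group (RG) flow of soft supersymmetry (SUSY)
breaking terms through the $SU(kN)\times SU((k-1)N)$ duality cascade, to all
orders in the couplings. It has been argued that the cascade suppresses these
terms step by step. We find instead that the gaugino masses obey an exact sum
rule, whose value generically grows linearly with the number of Seiberg
dualities. When the flow is infrared attractive, the soft terms approach the
anomaly-mediated pattern, with an effective gravitino mass growing at the same
rate. The underlying conservation law extends to toric cascades. We also
compare the vacua at first order in the soft terms. However small these terms
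are, the lowest vacuum generically ends a long cascade by gauge symmetry
breaking, after a number of steps that is bounded independently of them. Our
bound is optimal at large $N$.
\end{abstract}

\newpage

\section{Introduction}

Superconformal dynamics has a strong effect on SUSY breaking. Near an infrared
(IR) attractive fixed point, the gaugino mass and certain sums of soft scalar
masses are damped by a power of the energy scale
\cite{Karch,LR,KT,NS}. The duality cascade \cite{KS,Strassler} visits many such
fixed points, which are connected by Seiberg dualities \cite{Seiberg,IS}. It is
the field theory description of a warped throat, and it has been proposed as an
ultraviolet completion of the standard model \cite{CSU,HVVW}. It is therefore
important to know what happens to soft terms that are introduced at its top.

This question was raised by Abe, Higaki, Kobayashi, Ohta, Omura and Terao
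\cite{Abe} (see also \cite{Omura}). They followed one stage of the cascade with
the one-loop anomalous dimension, and found that the gaugino mass of the
strongly coupled sector and the scalar masses converge to small values. They
left the matching across the duality open, and assumed that it preserves orders
of magnitude. They concluded that gaugino and scalar masses are suppressed
sequentially. They also pointed out that a large B-term could end the cascade
by gauge symmetry breaking.

Several exact results are available for this problem. Hisano and Shifman
\cite{HS} found RG invariant combinations of gaugino masses and holomorphic
soft terms. Soft terms were mapped through a single duality in
\cite{AR,LR,ABK}. The holomorphic invariants of the rigid cascade and its
supersymmetric vacua were obtained by Strassler \cite{Strassler} and by
Dymarsky, Klebanov and Seiberg \cite{DKS}. On the gravity side, gaugino mass
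deformations of the throat were constructed in \cite{KupS,Bena,DK}. To our
knowledge, the soft terms have not been followed exactly through a sequence of
dualities, and the vacua at different depths of the cascade have not been
compared in their presence.

Here we do both. We confirm the damping found in \cite{Abe} within one stage,
but we show that it does not accumulate. The mass lost by one gaugino is handed
to the other, and each duality adds a fixed amount. This is expressed by the
sum rule (\ref{eq:sum}), which holds for an arbitrary anomalous dimension. We
then solve for all the soft terms within a stage, and find that the growing
part has the form of anomaly mediation \cite{RS,GLMR}. Finally we show that the
ground state does not need a large B-term to end the cascade. The number of
steps it allows is bounded by (\ref{eq:bound-all}).

We work within the standard framework of the subject: the NSVZ beta function
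\cite{NSVZ}, the continuation of couplings into superspace
\cite{HS,KKZ,AGLR}, and Seiberg duality with its scale matching relation
\cite{IS}. The soft terms are taken to be small compared with the thresholds
that we cross. Further assumptions are stated where they are used.

The plan of the paper is the following. Section \ref{sec:rigid} collects the
invariants of the rigid cascade. In section \ref{sec:soft} we obtain the exact
flow of the soft terms and extend it to toric quivers. Section
\ref{sec:breaking} treats symmetry breaking and gives an example. We conclude
in section \ref{sec:conclusion}.

\section{RG invariants of the rigid supersymmetric cascade}
\label{sec:rigid}

This section is a review of \cite{Strassler,DKS}, in a form suited to spurions.
The gauge group is $SU(N_1)\times SU(N_2)$ with
\begin{equation}
N_1=kN,\qquad N_2=(k-1)N .
\end{equation}
There are bifundamental fields $Q_r$ and anti-bifundamental fields $\bar Q_s$
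$(r,s=1,2)$, with $W=h\,{\rm tr}\det_{r,s}(Q_r\bar Q_s)$. The cascade starts at
$k=k_0$. We call the theory with $k=k_0-n$ the $n$-th stage.

Let $Z=(Z_QZ_{\bar Q})^{1/2}$ be the wave function factor, $t=\ln\mu$ and
$\gamma=-d\ln Z/dt$. With $\alpha_a=g_a^2/(8\pi^2)$ and $\eta=h\mu/Z^2$, we
define
\begin{equation}
x_a=\frac{1}{\alpha_a}+N_a\ln\alpha_a,\qquad u=\ln|\eta|^2,\qquad
H_a=\frac{\alpha_a}{1-N_a\alpha_a}.
\end{equation}
In the NSVZ scheme the RG equations are
\begin{align}
\dot x_1&=b_1\equiv 3N+N_2(1+2\gamma),\nonumber\\
\dot x_2&=b_2\equiv -3N+N_1(1+2\gamma),\label{eq:RG}\\
\dot u&=2(1+2\gamma),\nonumber
\end{align}
where a dot denotes $d/dt$. We keep $\gamma$ as an arbitrary function of the
three couplings. For $k\ge5$ there are two Seiberg fixed points,
\begin{equation}
{\rm A}:\ \ \alpha_1=\eta=0,\ \ b_2=0,\qquad\qquad
{\rm B}:\ \ \alpha_2=\eta=0,\ \ b_1=0 .
\end{equation}

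We denote the holomorphic instanton factors by
$\Omega_1=\Lambda_1^{3N_1-2N_2}$ and $\Omega_2=\Lambda_2^{3N_2-2N_1}$. The
symbol $\doteq$ will mean equality up to a numerical factor that does not
depend on the couplings. Then
\begin{equation}
\label{eq:Omega}
|\Omega_1|\doteq\mu^{3N_1-2N_2}Z^{-2N_2}e^{-x_1},\qquad
|\Omega_2|\doteq\mu^{3N_2-2N_1}Z^{-2N_1}e^{-x_2}.
\end{equation}
The factor $Z$ cancels in the combinations
\begin{equation}
L_1=h^{N_2}\Omega_1,\qquad L_2=h^{N_1}\Omega_2,\qquad I=L_1L_2 .
\end{equation}
Up to additive constants, we have
\begin{equation}
\label{eq:L}
\ln|L_1|^2=N_2u-2x_1+6Nt,\qquad \ln|L_2|^2=N_1u-2x_2-6Nt ,
\end{equation}
and both are independent of $t$ by (\ref{eq:RG}).

Next we need the matching across a duality. Consider SQCD with $N_c$ colors,
$N_f$ flavors and instanton factor $\Omega$. Its dual has $\tilde N=N_f-N_c$
colors, instanton factor $\tilde\Omega$, and $W=\hat\mu^{-1}\bar q\Phi q$ with
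$\Phi=Q\bar Q$. If the flavor groups $SU(N_f)_{L,R}$ are coupled to gauge
fields, the duality multiplies their instanton factors by holomorphic functions
$\kappa_{L,R}$ of $\Omega$ and $\hat\mu$. These quantities obey
\begin{equation}
\label{eq:match}
\Omega\tilde\Omega\doteq\hat\mu^{N_f},\qquad
\kappa_L\kappa_R\doteq\Omega\,\hat\mu^{\tilde N}.
\end{equation}
The first relation is that of \cite{IS}. The second follows from the anomalous
charges under a common rescaling of $Q,\bar Q$ and under one of $q,\bar q$:
\begin{center}
\begin{tabular}{c|ccccc}
 & $\Phi$ & $\hat\mu$ & $\Omega$ & $\tilde\Omega$ & $\kappa_L\kappa_R$\\ \hline
$U(1)_Q$ & $2$ & $2$ & $2N_f$ & $0$ & $4N_f-2N_c$\\
$U(1)_q$ & $0$ & $2$ & $0$ & $2N_f$ & $2\tilde N$
\end{tabular}
\end{center}
The last column is the magnetic minus the electric flavor anomaly. The charges
of $\Omega$ and $\hat\mu$ are linearly independent, so they fix the monomial.

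Now we dualize $SU(N_1)$, for which $N_f=2N_2$ and $\tilde N=(k-2)N$. The group
$SU(N_2)$ is embedded twice in each flavor group, so $\Omega_2$ is multiplied
by $(\kappa_L\kappa_R)^2$. The mesons contain four adjoints of $SU(N_2)$ with
the mass term $h\,{\rm tr}\det\Phi$. Integrating out the mesons gives the next
stage, with $N_1'=N_2$, $N_2'=\tilde N$ and
\begin{equation}
h'\doteq\frac{1}{h\hat\mu^2},\qquad
\Omega_1'\doteq h^{4N_2}\,\Omega_2\,\Omega_1^2\,\hat\mu^{2\tilde N},\qquad
\Omega_2'\doteq\frac{\hat\mu^{2N_2}}{\Omega_1}.
\end{equation}
Using $4N_2-\tilde N=2N_2+N_1$, we obtain
\begin{equation}
\label{eq:step}
L_1'\doteq L_1I,\qquad L_2'\doteq L_1^{-1},\qquad I'\doteq I .
\end{equation}
Thus $I$ is common to all stages, and we take $|I|<1$. The $n$-th stage ends at
the scale $\mu_n\sim|L_1^{(0)}I^n|^{1/3N}$. When the last step, at $k=2$, is
taken on the baryonic branch, it leaves pure $SU(N)$ super Yang-Mills theory
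with $\Lambda^{3N}\doteq L_1^{(0)}I^{k_0-1}$ \cite{DKS}. This is the same rule
continued to $k=1$.

\section{Exact RG flow of soft SUSY breaking terms}
\label{sec:soft}

The soft terms are the gaugino masses $M_a$, the quartic A-term $A_h$ and the
scalar masses $m_Q^2$, $m_{\bar Q}^2$. As in \cite{Abe}, they are introduced by
\begin{equation}
\alpha_a\to\alpha_a(1+M_a\theta^2+\bar M_a\bar\theta^2+\cdots),\qquad
h\to h(1-A_h\theta^2),
\end{equation}
together with $\ln Z|_{\theta^2\bar\theta^2}=-m^2$, where
$m^2=(m_Q^2+m_{\bar Q}^2)/2$. We write $y=(x_1,x_2,u)$. From
$dx_a/d\alpha_a=-1/(\alpha_aH_a)$ and (\ref{eq:Omega}), its components are
\begin{equation}
\label{eq:comp}
y|_{\theta^2}=-\left(\frac{M_1}{H_1},\frac{M_2}{H_2},A_h\right)\equiv-v,\qquad
y|_{\theta^2\bar\theta^2}=(2N_2,2N_1,4)\,m^2 .
\end{equation}

\subsection{Matching and the sum rule}
\label{sec:sum}

The quantities $L_a$ are now chiral superfields. The $\theta^2$ components of
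(\ref{eq:L}) give two RG invariants of the Hisano-Shifman type,
\begin{equation}
\label{eq:f}
f_1\equiv\ln L_1|_{\theta^2}=\frac{2M_1}{H_1}-N_2A_h,\qquad
f_2\equiv\ln L_2|_{\theta^2}=\frac{2M_2}{H_2}-N_1A_h .
\end{equation}
The relation (\ref{eq:step}) is holomorphic, so it holds between superfields.
Its numerical factors drop out of the $\theta^2$ components of the logarithms.
Hence the exact matching conditions are
\begin{equation}
f_1'=2f_1+f_2,\qquad f_2'=-f_1 .
\end{equation}
This linear map is a Jordan block with eigenvalue one. The sum
\begin{equation}
f\equiv f_1+f_2=\frac{2M_1}{H_1}+\frac{2M_2}{H_2}-(2k-1)NA_h
\end{equation}
is conserved through the whole cascade, while
\begin{equation}
\label{eq:fn}
f_1^{(n)}=f_1^{(0)}+nf .
\end{equation}

The A-term cancels in $kf_1-(k-1)f_2=(2k-1)f_1-(k-1)f$. Therefore, at every
scale of the $n$-th stage,
\begin{equation}
\label{eq:sum}
\boxed{\ S_n\equiv\frac{1}{2k-1}
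\left[k\,\frac{M_1}{H_1}-(k-1)\,\frac{M_2}{H_2}\right]
=\frac12\left[f_1^{(0)}+\Big(n-\frac{k-1}{2k-1}\Big)f\right].\ }
\end{equation}
This is our main result. We have used neither the form of $\gamma$ nor the
existence of fixed points. Since $S_n$ is a weighted average of $M_1/H_1$ and
$-M_2/H_2$, we find
\begin{equation}
\max_a\left|\frac{M_a}{H_a}\right|\ \ge\ |S_n|\ \ge\
\frac12\left[\Big(n-\frac12\Big)|f|-|f_1^{(0)}|\right].
\end{equation}
For $f\neq0$ the gaugino masses, measured in units of $H_a$, grow at least
linearly with the number of dualities. For $f=0$ and $f_1^{(0)}\neq0$, $S_n$ is
a non-zero constant. Cumulative suppression is possible only if $f_1=f_2=0$,
which is one complex line in the space of initial values $(M_1,M_2,A_h)$.

Setting $k=1$ gives the gaugino mass of the final $SU(N)$ theory,
\begin{equation}
\label{eq:bottom}
\frac{M}{H}\bigg|_{SU(N)}
=\left[k_0\frac{M_1}{H_1}+(k_0-1)\frac{M_2}{H_2}
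-k_0(k_0-1)NA_h\right]_{\rm initial}.
\end{equation}
This formula can be checked without Seiberg duality. Far along the baryonic
branch, the original gauge group is Higgsed at weak coupling to $SU(N)$. The
embedding indices are $k_0$ and $k_0-1$ \cite{DKS}, which give the first two
terms. The fields $\bar Q_s$ form $2k_0(k_0-1)$ adjoints of $SU(N)$ with masses
proportional to $h$. Each contributes $-NA_h/2$ as a messenger, and together
they give the third term. In this description, the linear growth is the growth
of the embedding index.

The difference of the scalar masses is simpler. It is the D-term of a
background field for the conserved baryon number, so it does not run, and it is
mapped by charges \cite{AR,LR,ABK}. The dual quarks carry $k/(k-2)$ times the
charge of $Q$. Hence $k(k-1)(m_Q^2-m_{\bar Q}^2)$ is the same at all stages
with $k\ge2$, and this difference is not suppressed either.

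\subsection{Flow within one stage}
\label{sec:stage}

We now determine the individual soft terms. Let
$\gamma_i=\partial\gamma/\partial y^i$ and
$\gamma_{ij}=\partial^2\gamma/\partial y^i\partial y^j$, and define
\begin{equation}
w_a=2\frac{\partial\gamma}{\partial x_a}
=-2\alpha_aH_a\frac{\partial\gamma}{\partial\alpha_a},\qquad
w_u=4\frac{\partial\gamma}{\partial u},\qquad
\Gamma=N_2w_1+N_1w_2+w_u .
\end{equation}
At A and B, $\Gamma$ is the slope of the beta function of the strong gauge
coupling. The $\theta^2$ and $\theta^2\bar\theta^2$ components of
$\dot u=2+4\gamma$, combined with (\ref{eq:comp}) and (\ref{eq:f}), give
\begin{align}
\dot A_h&=4\gamma_iv^i=\Gamma A_h+w_1f_1+w_2f_2,\label{eq:Adot}\\
\frac{dm^2}{dt}&=\Gamma m^2+\gamma_{ij}v^i\bar v^j .\label{eq:mdot}
\end{align}
The chain rule applied to (\ref{eq:RG}) gives
\begin{equation}
\label{eq:gdot}
\frac{d}{dt}(1+2\gamma)=\Gamma(1+2\gamma)+3N(w_1-w_2).
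\end{equation}

We introduce the mass parameter
\begin{equation}
\label{eq:F}
F_n=\frac{f_1^{(n)}}{3N}=F_0+\frac{nf}{3N},
\end{equation}
and write $A_h=F_n(1+2\gamma)+\rho$. By (\ref{eq:gdot}) and $f_2=f-3NF_n$, the
parameter $F_n$ drops out of (\ref{eq:Adot}), which becomes
$\dot\rho=\Gamma\rho+w_2f$. If the stage starts at $t_0$, the solution for
$t\le t_0$ is
\begin{equation}
\label{eq:rho}
\rho(t)=E(t,t_0)\rho(t_0)-f\int_t^{t_0}ds\,E(t,s)\,w_2(s),\qquad
E(t,s)=e^{-\int_t^s\Gamma}.
\end{equation}
Equation (\ref{eq:f}) then gives
\begin{equation}
\label{eq:v}
v=\frac{F_n}{2}\,\dot y+r,\qquad
r=\left(\frac{N_2\rho}{2},\ \frac{f+N_1\rho}{2},\ \rho\right).
\end{equation}

For the scalar mass we differentiate $\dot\gamma=\gamma_i\dot y^i$ and
$\dot\rho=4\gamma_ir^i$ once more:
\begin{equation}
\ddot\gamma=\Gamma\dot\gamma+\gamma_{ij}\dot y^i\dot y^j,\qquad
\ddot\rho=\Gamma\dot\rho+4\gamma_{ij}r^i\dot y^j .
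\end{equation}
These reproduce the terms of (\ref{eq:mdot}) that are quadratic and linear in
$F_n$. The complete solution is therefore
\begin{align}
M_a&=-\frac{F_n}{2}\,\frac{\dot\alpha_a}{\alpha_a}+H_ar^a,\nonumber\\
A_h&=F_n(1+2\gamma)+\rho,\label{eq:solution}\\
m^2&=\frac14|F_n|^2\dot\gamma+\frac14{\rm Re}(\bar F_n\dot\rho)+\delta m^2,
\nonumber
\end{align}
where
\begin{equation}
\delta m^2(t)=E(t,t_0)\,\delta m^2(t_0)
-\int_t^{t_0}ds\,E(t,s)\,\gamma_{ij}r^i\bar r^j .
\end{equation}

The first terms in (\ref{eq:solution}) are the anomaly-mediated soft terms
\cite{RS,GLMR} for a gravitino mass $F_n$. They appear although we have not
coupled the theory to gravity. A threshold with its own F-term is known to
deflect anomaly mediation \cite{PR}. In the cascade, every duality shifts the
effective gravitino mass by the same amount $f/3N$.

The initial values $\rho(t_0)$ and $\delta m^2(t_0)$ of a stage are not fixed
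by holomorphy, but they receive no contribution from $F_n$. Indeed, the
dependence on $F_n$ in (\ref{eq:solution}) is generated by the substitution
$t\to t-(F_n\theta^2+\bar F_n\bar\theta^2)/2$. The matching relations between
dimensionless couplings contain no explicit $\mu$, so they commute with this
substitution. Thus the growing part never feeds the remainders.

The remainder can be bounded when $w_1,w_2,w_u\ge0$. This condition says that
gauge interactions lower $\gamma$ and that the quartic interaction does not. It
holds for the one-loop function $\gamma=-N_1\alpha_1-N_2\alpha_2$ used in
\cite{Abe}, as long as $N_a\alpha_a<1$. It implies $N_1w_2\le\Gamma$, and hence
\begin{equation}
0\le N_1\int_t^{t_0}ds\,E(t,s)\,w_2(s)\le1-E(t,t_0)\le1 .
\end{equation}
From (\ref{eq:rho}) and (\ref{eq:v}) we obtain
\begin{equation}
\label{eq:remainder}
\left|\frac{M_a}{H_a}-\frac{F_nb_a}{2}\right|
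\le\frac{|f|}{2}+\frac{N_1}{2}E(t,t_0)\,|\rho(t_0)| .
\end{equation}
Since $kb_1-(k-1)b_2=3N(2k-1)$, at least one $|b_a|$ is not smaller than $3N$.
Once the last term has decayed, the gaugino masses therefore follow anomaly
mediation up to corrections of order $1/n$ relative to the larger of the
$|M_a/H_a|$.

\subsection{Weakly coupled cascade}
\label{sec:weak}

The regime studied in \cite{Abe} is $|I|\to0$ with $k_0$ and $N$ fixed. In each
stage with $k\ge5$, the flow stays near A, moves to B, and stays there until
$|\eta|$ becomes of order one. As in \cite{Abe}, we assume that $\Gamma>0$ at A
and B, and that the weak gauge coupling enters as a regular perturbation.

At the duality $u$ and $x_1$ are of order one, so (\ref{eq:L}) gives
\begin{equation}
\label{eq:alpha}
\alpha_{\rm weak}\simeq\frac{1}{\ln(1/|I|)}
\end{equation}
at every step. The weak coupling runs with $b_1=3N(2k-1)/k$ near A, and with
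$b_2=-3N(2k-1)/(k-1)$ near B. Each stay thus lasts an RG time proportional to
$\ln(1/|I|)$, over which $E$ falls by a positive power of $|I|$. The matching
coefficients for $\rho$ and $\delta m^2$ have finite limits as
$\alpha_{\rm weak}\to0$, since the weak group is a spectator. The terms
containing $\rho(t_0)$ and $\delta m^2(t_0)$ are therefore forgotten within
each stage.

Near A we have $w_1=O(\alpha_1^2)$ and $w_u=O(|\eta|^2)$, so (\ref{eq:Adot})
drives $A_h$ to $-f_2/N_1$. Near B the two groups exchange roles. Up to
corrections of order $\alpha_{\rm weak}^2$ and $|\eta|^2$, and the decaying
terms, we find
\begin{align}
{\rm A}:\quad&\frac{M_1}{H_1}=\frac{2k-1}{k}S_n,&
\frac{M_2}{H_2}&=0,& A_h&=\frac{f_1^{(n)}-f}{kN},\label{eq:A}\\
{\rm B}:\quad&\frac{M_1}{H_1}=0,&
\frac{M_2}{H_2}&=-\frac{2k-1}{k-1}S_n,&
A_h&=-\frac{f_1^{(n)}}{(k-1)N}.\label{eq:B}
\end{align}
The coupling (\ref{eq:alpha}) is the same at each step. Hence the gaugino mass
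of the weak sector itself, and not only $M/H$, grows linearly with $n$.

The small residual mass in the strong sector follows from the next order. Near
B we have $\dot A_h=O(\alpha_2^3)$, so (\ref{eq:Adot}) gives
$w_1M_1/H_1\simeq-w_2M_2/H_2$. With the one-loop $\gamma$ this is
$k\alpha_1M_1\simeq-(k-1)\alpha_2M_2$, which is the convergence point found in
\cite{Abe}.

We can also determine the soft terms of the magnetic theory near B. There its
canonical gauge and Yukawa couplings are at their fixed point, so that
$|\tilde\Omega|Z_q^{2N_2}$ and $|\hat\mu|^2Z_\Phi Z_q^2$ are independent of
$\theta$. In particular the magnetic gaugino mass and the cubic A-term vanish.
With (\ref{eq:match}) we get $Z_\Phi\propto|\Omega_1|^{-1/N_2}$. The canonical
meson mass $m_\Phi(1-B\theta^2)$ then has modulus
$|h|/Z_\Phi\propto|L_1|^{1/N_2}$, and so
\begin{equation}
\label{eq:Bterm}
B=-\frac{f_1^{(0)}+nf}{(k-1)N}.
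\end{equation}
Comparing (\ref{eq:B}) with (\ref{eq:A}) for the next stage, the weak gaugino
mass jumps by
\begin{equation}
\Delta\!\left(\frac{M}{H}\right)
=\frac{(2k-3)S_{n+1}+(2k-1)S_n}{k-1}=2f_1^{(n)}=-2N_2B .
\end{equation}
This agrees with the threshold correction of four adjoint messengers.

We can now see where our conclusion departs from that of \cite{Abe}. There the
threshold correction of order $\alpha_2B$ was regarded as small. However, the
flow from A to B generates a B-term of order $M/(N_2\alpha)$, even when $A_h$
vanishes initially. The correction is then as large as the gaugino mass itself.

\subsection{Toric quiver models}
\label{sec:toric}

The conservation of $f$ is not special to the conifold. We consider a
consistent brane tiling \cite{FHKVW,HV}, that is, a bipartite graph on a torus.
Its faces $a$ are gauge groups $SU(N_a)$ with anomaly-free ranks, its edges are
bifundamental fields, and its vertices $w$ are superpotential terms with
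couplings $h_w(1-A_w\theta^2)$. In this subsection, subscripts label faces of
the tiling. For equal ranks, the RG invariants of the rigid theory were found
in \cite{IIKY}.

We call a vector $s=(s_a)$ admissible if there are weights $c_w$ such that
\begin{equation}
\label{eq:edge}
c_w+c_{w'}=s_aN_b+s_bN_a
\end{equation}
for every edge, where $w,w'$ are its ends and $a,b$ are the faces on its two
sides. Under a rescaling of this edge, $\Omega_a$ and $\Omega_b$ have charges
$N_b$ and $N_a$, while $h_w$ and $h_{w'}$ have charge $-1$. Thus
$L_s=\prod_a\Omega_a^{s_a}\prod_wh_w^{c_w}$ is neutral. All wave function
factors cancel in it, and
\begin{equation}
f_s\equiv\ln L_s|_{\theta^2}=\sum_a\frac{2s_aM_a}{H_a}-\sum_wc_wA_w
\end{equation}
is RG invariant.

Let us dualize a square face $0$ with neighbors $i=1,\dots,4$ in cyclic order.
We have $N_f=N_1+N_3=N_2+N_4$ and $\tilde N_0=N_f-N_0$. The alternating sum of
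(\ref{eq:edge}) around the face gives $s_1+s_3=s_2+s_4\equiv s_f$. Let $c_i$ be
the weight at the corner between the faces $i$ and $i+1$. The duality attaches
to this corner a meson edge, which ends on a new cubic vertex with coupling
$\pm1/\hat\mu$. We keep the old weights and set
\begin{equation}
\tilde s_0=s_f-s_0,\qquad \tilde c_i=s_iN_{i+1}+s_{i+1}N_i-c_i .
\end{equation}
Then (\ref{eq:edge}) holds on the meson edges. It also holds on the dual quark
edges, because
\begin{equation}
\tilde c_{i-1}+\tilde c_i=s_iN_f+s_fN_i-(s_0N_i+s_iN_0)
=s_i\tilde N_0+\tilde s_0N_i .
\end{equation}
Summing over $i=1,3$ gives $\sum_i\tilde c_i=s_f\tilde N_0+\tilde s_0N_f$. With
(\ref{eq:match}) we obtain
\begin{equation}
\frac{\tilde L_{\tilde s}}{L_s}\doteq
\tilde\Omega_0^{\tilde s_0}\,\Omega_0^{-s_0}\,
(\Omega_0\hat\mu^{\tilde N_0})^{s_f}\,
\hat\mu^{-s_f\tilde N_0-\tilde s_0N_f}\doteq1 .
\end{equation}

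It remains to integrate out massive fields. Take a two-valent vertex with mass
$m_0$ and weight $c$. Its two neighbors have couplings $h'$, $h''$ and, by
(\ref{eq:edge}), a common weight $c'$. They merge into one vertex with coupling
$\pm h'h''/m_0$, to which we give the weight $c'$. The instanton factors
contribute $m_0^{s_aN_b+s_bN_a}=m_0^{c+c'}$, so $L_s$ is again unchanged. Hence
$f_s$ is invariant under the duality, provided that $s$ is transformed by the
same rule as the ranks.

Equation (\ref{eq:edge}) is solvable if and only if the alternating sum of its
right-hand side vanishes along every closed path. Take $s={\bf 1}=(1,\dots,1)$.
Around a face, the sum vanishes by anomaly cancellation. Along a zig-zag path
it telescopes, since consecutive edges share a face. In a consistent tiling the
zig-zag paths span the rational homology of the torus, so these two kinds of
paths generate all cycles. Thus ${\bf 1}$ is always admissible, and the duality
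maps it to itself. We conclude that $f_{\bf 1}$ is conserved through every
cascade of toric phases.

The weights are unique up to opposite constant shifts on the two colors of
vertices. Such a shift adds a multiple of $\sum_w\pm A_w$, which is itself the
invariant for $s=0$. Suppose that this invariant vanishes, as it does for
universal initial A-terms. Then $f_s$ is unambiguous and linear in $s$, and for
fixed $s$ the weights can be chosen of the order of the ranks. If
$f_{\bf 1}\neq0$, the quantities $M_a/H_a$ and $A_w$ cannot all be damped along
the cascade.

Linear growth follows when the rank vector itself is admissible. By
(\ref{eq:edge}), this means that every flavor $U(1)$ of the superpotential is
traceless. This is automatic for baryonic symmetries. It holds for the two
mesonic ones if, for example, they lie in $SU(2)\times SU(2)$, as for the
conifold and $F_0$. Suppose that one period of the cascade restores the tiling
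and changes the ranks from $\nu+p\,{\bf 1}$ to $\nu+(p-K){\bf 1}$. Both
$f_{\bf 1}$ and $f_\nu+pf_{\bf 1}$ are conserved. After $n$ periods, therefore,
\begin{equation}
f_\nu^{(n)}=f_\nu^{(0)}+nKf_{\bf 1},
\end{equation}
which generalizes (\ref{eq:fn}).

\section{Symmetry breaking and illustrative example}
\label{sec:breaking}

\subsection{Symmetry breaking}

We return to the conifold theory. Its vacua were classified in \cite{DKS},
whose result we quote. The branches are labelled by $l=0,\dots,k_0-1$ and by
the choice of an $N$-th root. On each branch the effective superpotential is
independent of the moduli and is given by
\begin{equation}
\label{eq:W}
W_l=N\big(L_1^{(0)}I^l\big)^{1/N}.
\end{equation}
We normalize $I$ as in that formula. The branch $l=k_0-1$ is the baryonic one,
on which the cascade is completed. For $l<k_0-1$, the cascade makes $l$ steps,
and then the mesons of the $l$-th stage acquire vacuum expectation values with
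$h\det_{r,s}\Phi_{rs}\doteq W_l/N$. At a generic point they break $SU(N_2)$ to
its Cartan subgroup, and they give masses to the dual quarks. This is the kind
of symmetry breaking that \cite{Abe} associated with a tachyonic meson.

All these branches are degenerate in the supersymmetric theory. At first order,
the soft terms are sources for the chiral operators multiplying the holomorphic
couplings. The expectation values of these operators are the derivatives of
$W_l$ with respect to the couplings. The vacuum energy is thus
$-2\,{\rm Re}\,W_l|_{\theta^2}$, as in other softly broken theories
\cite{EHS,KupS}. Scalar masses and the K\"ahler potential enter only at second
order. We define
\begin{equation}
\xi=|I|^{1/N}=e^{-\varepsilon},\qquad z_l=f_1^{(0)}+lf .
\end{equation}
After minimizing over the $N$-th root, the energy of the branch $l$ is
\begin{equation}
\label{eq:V}
V_l=-2\,|L_1^{(0)}|^{1/N}\,\xi^l\,|z_l|\cos\phi_l,\qquad
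|\phi_l|\le\frac{\pi}{N}.
\end{equation}
This is exact in the couplings. It determines the ordering of the branches, on
any bounded region of the moduli space, for sufficiently small soft terms.

The factor $|z_l|$ can favor deep branches, but only linearly, and this gives a
universal bound. We take $N\ge3$ and $(f_1^{(0)},f)\neq(0,0)$, and set
$c=\cos(\pi/N)\ge1/2$. Let $l$ be a lowest branch. Then $z_l\neq0$, and
$V_l\le V_j$ implies $c\,\xi^j|z_j|\le\xi^l|z_l|$ for every $j$. For $0<j<l$ we
have the identity $jz_l=lz_j-(l-j)z_0$. The triangle inequality then gives
\begin{equation}
\label{eq:master}
c\,j\le l\,\xi^{\,l-j}+(l-j)\,\xi^{\,l}\qquad(0<j<l),
\end{equation}
in which the soft terms no longer appear.

First we take $j=1$. If $\xi\le1/5$, the right-hand side is at most
$11/25<1/2$ for all $l\ge2$. Hence
\begin{equation}
\label{eq:bound-weak}
l\le1\qquad{\rm for}\quad|I|^{1/N}\le\frac15 .
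\end{equation}
In the weakly coupled regime, the lowest vacuum allows at most one step.

For general $\xi$ we take $j=\lceil1/\varepsilon\rceil$, so that
$1/j\le\varepsilon$ and $\xi^j\le e^{-1}$. If $l>j$, we put
$\tau=\varepsilon(l-j)$, and (\ref{eq:master}) implies
\begin{equation}
\frac12\le e^{-\tau}\left[1+(1+e^{-1})\tau\right].
\end{equation}
The right-hand side decreases for $\tau\ge1$ and is below $0.48$ at $\tau=2.1$.
Therefore $\tau<2.1$, and in all cases
\begin{equation}
\label{eq:bound-all}
\boxed{\ l<1+\frac{3.1\,N}{\ln(1/|I|)}\ .}
\end{equation}

For $N\to\infty$ at fixed $\xi$ we have $c\to1$, and the bound can be made
optimal. Taking $j=l-1$ in (\ref{eq:master}) gives
\begin{equation}
\label{eq:bound-large}
l\,(1-\xi)\le1+\xi^{\,l}.
\end{equation}
Conversely, suppose that $l$ satisfies (\ref{eq:bound-large}). We choose the
soft terms so that, up to a small overall factor,
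\begin{equation}
z_j=\xi^{-l}\left[1-(l-j)(1-\xi)\right].
\end{equation}
This linear function of $j$ equals $\xi^{-j}$ at $j=l-1$ and $j=l$. By
convexity, $z_j\le\xi^{-j}$ at all integers. It is also increasing, so
(\ref{eq:bound-large}) gives $z_j\ge z_0\ge-1\ge-\xi^{-j}$. Thus
$\xi^j|z_j|\le1=\xi^l|z_l|$ for every $j$, and $l$ is a lowest branch. Hence
(\ref{eq:bound-large}) characterizes exactly the depths that the lowest vacuum
can have at large $N$.

For small $\varepsilon$, the largest allowed depth is
$l\simeq\tau_*/\varepsilon$, where $\tau_*\simeq1.278$ solves
$\tau_*=1+e^{-\tau_*}$. With the identification $|I|=e^{-2\pi/g_s}$ \cite{DKS},
this is $l\simeq0.2\,g_sN$.

It follows that the completed cascade is not the ground state whenever
$l=k_0-1$ violates (\ref{eq:bound-weak}) or (\ref{eq:bound-all}). This needs no
tachyon and no lower limit on the size of the soft terms. Moreover, since
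$\mu_l/\mu_0\sim\xi^{l/3}$, the scale of the lowest vacuum is within one step
and a factor of order one of $\mu_0$. A hierarchy generated by many steps can
only belong to a vacuum that is at best metastable.

\subsection{Illustrative example}

Let us apply our formulas to the initial conditions used in \cite{Abe}. These
are $k_0=5$, $(N\alpha_1,N\alpha_2)=(0.0128,\,0.04)$ and $M_1=M_2=M_0$. We also
take $A_h=0$ and a small $\eta$. Then $1/H_1=73.125N$ and $1/H_2=21N$, so that
\begin{equation}
f_1^{(0)}=146.25\,NM_0,\qquad f=188.25\,NM_0 .
\end{equation}
The sum rule (\ref{eq:sum}) gives the following values.
\begin{center}
\begin{tabular}{c|ccccc}
$k$ & 5 & 4 & 3 & 2 & 1\\ \hline
$S_n/(NM_0)$ & 31.3 & 126.9 & 223.7 & 324.1 & 449.6
\end{tabular}
\end{center}
Near B in the first stage, (\ref{eq:B}) gives $M_2/H_2=-70.4\,NM_0$. This
explains the change of sign of that gaugino mass observed in \cite{Abe}. At the
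same point, (\ref{eq:Bterm}) gives $B=-36.6\,M_0$. After the mesons decouple,
the same gaugino has $M/H=222.1\,NM_0$, about three times the initial value of
$M_1/H_1$.

For the vacuum energy we have $z_1/z_0\simeq2.29$. For $N\ge3$ and
$\xi\le1/5$, equations (\ref{eq:V}) and (\ref{eq:bound-weak}) then select
$l=0$. In the lowest vacuum the gauge symmetry is broken at the first meson
threshold.

\section{Conclusion}
\label{sec:conclusion}

We have solved for the soft SUSY breaking terms in the duality cascade. Two
complex combinations of them are exactly RG invariant, and each Seiberg duality
acts on these by a shear. As a result, the gaugino masses and the B-term
generically grow linearly with the number of steps, instead of being
suppressed. When the flow is IR attractive, the soft terms approach anomaly
mediation with the effective gravitino mass (\ref{eq:F}). The conservation law
holds in all cascades of toric phases, and so does the linear growth in
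periodic ones with traceless flavor symmetries. For model building, a cascade
can therefore damp soft terms cumulatively only if $f_1$ and $f_2$ both vanish
at its top.

These results have a natural reading in string theory. The invariant $f$ is the
F-term of the axio-dilaton, and the scale at the tip of a throat depends
exponentially on the axio-dilaton times the flux \cite{GKP}. That flux counts
the dualities, in agreement with (\ref{eq:bottom}). It would be interesting to
compare the full solution (\ref{eq:solution}) with the supergravity backgrounds
of \cite{KupS,Bena}.

We have also found that arbitrarily small soft terms generically make a short
cascade, ended by gauge symmetry breaking, energetically preferred. This
statement concerns the first-order energies. We have not computed the
second-order potential along the branches, which decides whether the completed
cascade is locally stable \cite{DM}. Nor have we computed its lifetime, for
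which the natural channel is the NS5-brane wall between neighboring branches
\cite{KPV,DKS}. These questions remain open.

\end{document}
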